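\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cran}{\overline{\operatorname{ran}}\,}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}{Question}

\begin{document}

\title[Nilpotents of order two]{A short proof that nilpotents of order two\\ are truncated Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia, Lutz, and Timotin showed that a Hilbert space operator with square zero is unitarily equivalent to an analytic truncated Toeplitz operator. Their proof depends on Treil's solution of the inverse spectral problem for moduli of Hankel operators. We give a short direct proof, in which one explicit integral operator replaces the inverse spectral theory. The case of Treil's theorem that was needed becomes a corollary.
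\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $\h$ is a nonzero separable complex Hilbert space, $B(\h)$ is the algebra of bounded operators on $\h$, and $\cong$ stands for unitary equivalence. Our subject is the class of operators $T$ in $B(\h)$ with $T^2=0$, the nonzero members of which are the \emph{nilpotents of order two}.

Garcia, Lutz, and Timotin proved that each such operator is unitarily equivalent to a truncated Toeplitz operator with an analytic symbol \cite[Sect.~4]{GLT} (the definitions are in Section~\ref{se:tto}). This is one of several results on which complex symmetric operators have truncated Toeplitz models. Others can be found in \cite{CGRW,STZ}, and a recent negative result in \cite{OL}. The proof in \cite{GLT}, which is the only one known to us, starts from Treil's deep characterization of the moduli of Hankel operators \cite{Treil}, \cite[Ch.~12]{Peller}. It converts a Hankel operator into a truncated Toeplitz operator, corrects the dimension of the kernel, and then assembles $T$ on a larger model space.

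The proof given here needs none of these steps. We write down an operator $A$ which commutes with $T$ and check that its Cayley transform is a compressed shift. Sarason's description of the commutant of a compressed shift then finishes the argument. The only other substantial tools are the spectral theorem, the analytic Fredholm theorem, and Beurling's theorem. Section~\ref{se:tto} contains a classical criterion for recognizing compressed shifts, with its proof, and Section~\ref{se:main} contains the construction.

The form of $A$ is borrowed from the balanced realization method of Ober \cite{Ober}, Treil \cite{Treil}, and Megretskii, Peller, and Treil \cite{MPT}. It is an integral operator with a kernel of Cauchy type, plus a skew-adjoint term which takes care of spectral multiplicity. In that method and its later versions, the hard step is usually to prove asymptotic stability (see \cite{LT,GPT}). Our argument is short because of two choices. First, we work with $T$ itself and ask only for an operator which commutes with it, so that one formula covers every case, including a zero direct summand of any dimension. Second, our skew-adjoint term is just the scalar $i/n$ on the $n$th summand of a spectral decomposition. No multiplicity theory is required, and $A$ has countable spectrum, which reduces stability to a check on eigenvalues.

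\section{Truncated Toeplitz operators}\label{se:tto}

Let $H^2$ be the Hardy space of the unit disk. A nonconstant inner function $u$ determines the \emph{model space} $\K_u=H^2\ominus uH^2$, and we write $P_u$ for the orthogonal projection of $L^2$ onto it. For $\phi$ in $H^\infty$, the \emph{analytic truncated Toeplitz operator} $A^u_\phi$ acts on $\K_u$ by
\begin{equation*}
A^u_\phi f=P_u(\phi f).
\end{equation*}
The operator $A^u_z$ is the \emph{compressed shift}. Its adjoint is the restriction to $\K_u$ of the backward shift $f\mapsto (f-f(0))/z$.

We use two standard facts about these objects. Beurling's theorem \cite{Beurling} says that every closed subspace of $H^2$ which is invariant under the backward shift, other than $\{0\}$ and $H^2$, is a model space. Sarason's theorem \cite[Thm.~1]{Sarason} says that every bounded operator on $\K_u$ which commutes with $A^u_z$ equals $A^u_\phi$ for some $\phi$ in $H^\infty$.

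The two lemmas of this section are not new, and we prove them only to keep the argument complete. The first is a special case of \cite[Prop.~II.6.7]{SNF}, and also of the discrete form of the Arendt--Batty--Lyubich--V\~u theorem \cite{AB,LV}. The proof is the usual limit isometry argument.

\begin{Lemma}\label{le:stable}
If $S$ is a contraction on $\h$ with countable spectrum and no eigenvalue of modulus one, then $S^{*n}\to0$ strongly.
\end{Lemma}

\begin{proof}
The decreasing sequence $S^nS^{*n}$ has a strong limit $X^2$, where $X\geq0$, and $\norm{Xx}=\lim_n\norm{S^{*n}x}$ for all $x$. Suppose that $X\neq0$. Since $\norm{XS^*x}=\norm{Xx}$, there is an isometry $V$ on $\cran X$ such that $VX=XS^*$.

If $z\notin\sigma(S^*)$, then $\norm{(S^*-z)S^{*n}x}\geq c\norm{S^{*n}x}$ for some $c>0$ independent of $n$ and $x$. In the limit, $\norm{(V-z)Xx}\geq c\norm{Xx}$. Also, $(V-z)X=X(S^*-z)$ has dense range in $\cran X$. Thus $V-z$ is invertible, and so $\sigma(V)$ is countable.

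The spectrum of a nonunitary isometry is the closed unit disk. Hence $V$ is a unitary operator with countable spectrum, and therefore $V^*y=\zeta y$ for some $|\zeta|=1$ and some nonzero $y$ in $\cran X$. Now $Xy\neq0$ and $SXy=XV^*y=\zeta Xy$, contrary to the hypothesis.
\end{proof}

The second lemma combines Sarason's theorem with the simplest case of the functional model for contractions \cite[Ch.~VI]{SNF}.

\begin{Lemma}\label{le:criterion}
Suppose that $A$ in $B(\h)$ has the following properties:
\begin{enumerate}
\item $A+A^*$ is positive and has rank one,
\item the spectrum of $A$ is countable,
\item $A$ has no eigenvalue in $i\R$.
\end{enumerate}
Then every operator in $B(\h)$ which commutes with $A$ is unitarily equivalent to an analytic truncated Toeplitz operator.
\end{Lemma}

\begin{proof}
By (1), $A+I$ is invertible and the Cayley transform $S=(A+I)^{-1}(A-I)$ satisfies
\begin{equation*}
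I-SS^*=2(A+I)^{-1}(A+A^*)(A^*+I)^{-1}=\inner{\,\cdot\,,d}d
\end{equation*}
for some $d$ in $\h$. In particular, $S$ is a contraction. Its spectrum is countable by (2). If $Sx=\zeta x$, then $(1-\zeta)Ax=(1+\zeta)x$, so (3) shows that $S$ has no eigenvalue of modulus one. Lemma~\ref{le:stable} now gives
\begin{equation*}
\sum_{n=0}^\infty|\inner{S^{*n}x,d}|^2
=\sum_{n=0}^\infty\big(\norm{S^{*n}x}^2-\norm{S^{*(n+1)}x}^2\big)=\norm{x}^2 .
\end{equation*}
Thus $Wx=\sum_{n\geq0}\inner{S^{*n}x,d}z^n$ defines an isometry $W:\h\to H^2$, which intertwines $S^*$ with the backward shift. It is not onto, because the backward shift has uncountable spectrum. By Beurling's theorem its range is a model space $\K_u$, whence $S\cong A^u_z$. An operator which commutes with $A$ also commutes with $S$, and Sarason's theorem applies.
\end{proof}

\section{Nilpotents of order two}\label{se:main}

We first restate the block form of $T$ used in \cite{GLT} in terms of functions. For real $s$, write $s_+=\max(s,0)$ and $s_-=\max(-s,0)$.

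\begin{Lemma}\label{le:form}
If $T$ in $B(\h)$ satisfies $T^2=0$, then there is a finite Borel measure $\mu$ on $[-\norm{T},\norm{T}]\times\{1,2,\ldots\}$, invariant under $(s,n)\mapsto(-s,n)$, such that $T$ is unitarily equivalent to the operator on $L^2(\mu)$ given by
\begin{equation}\label{eq:T}
(Tf)(s,n)=s_+\,f(-s,n).
\end{equation}
\end{Lemma}

\begin{proof}
Since $\cran T\subseteq\ker T$, we have
\begin{equation*}
\h=(\ker T)^\perp\oplus\h_0\oplus\cran T,\qquad \h_0=\ker T\ominus\cran T.
\end{equation*}
The polar decomposition identifies the first and third summands in such a way that $T(x,y,w)=(0,0,Bx)$, where $B\geq0$ is injective. By the spectral theorem, we may take $B$ to be multiplication by $s$ on $\bigoplus_{n\geq1}L^2(\nu_n)$, where the $\nu_n$ are finite, possibly zero, measures on $(0,\norm{T}]$.

On the $n$th line $\R\times\{n\}$, let $\mu$ be the sum of $\nu_n$, its reflection in the origin, and, if $n\leq\dim\h_0$, a unit mass at $0$. The three summands of $\h$ then correspond to the sets $s<0$, $s=0$, and $s>0$, and $T$ takes the form \eqref{eq:T}. Multiplying $\mu$ by a positive constant on each line does not change the unitary equivalence class of \eqref{eq:T}, so we may arrange that $\mu$ is finite.
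\end{proof}

We can now prove the theorem of Garcia, Lutz, and Timotin.

\begin{Theorem}\label{th:main}
Every $T$ in $B(\h)$ with $T^2=0$ is unitarily equivalent to an analytic truncated Toeplitz operator.
\end{Theorem}

\begin{proof}
Take $T$ in the form \eqref{eq:T}. Let $k(0,0)=1$ and, elsewhere,
\begin{equation*}
k(s,t)=1+\frac{s-t}{|s|+|t|}=\frac{2(s_++t_-)}{|s|+|t|}.
\end{equation*}
Define $A=K+iD$ on $L^2(\mu)$ by
\begin{equation*}
(Kf)(s,n)=\int k(s,t)f(t,m)\,d\mu(t,m),\qquad (Df)(s,n)=\frac1n f(s,n).
\end{equation*}
Since $0\leq k\leq2$ and $\mu$ is finite, $K$ is a Hilbert--Schmidt operator.

Clearly $D$ commutes with $T$. By the symmetry of $\mu$, the operators $TK$ and $KT$ have kernels $s_+k(-s,t)$ and $k(s,-t)t_-$. Both vanish at $(0,0)$, and elsewhere
\begin{equation*}
s_+k(-s,t)=\frac{2s_+t_-}{|s|+|t|}=k(s,-t)t_-
\end{equation*}
because $s_+s_-=t_+t_-=0$. Hence $AT=TA$, and it remains to verify the three conditions of Lemma~\ref{le:criterion}.

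\smallskip
(1) Since $k(s,t)+k(t,s)=2$ and $D=D^*$, we have
\begin{equation}\label{eq:real}
A+A^*=2\inner{\,\cdot\,,\one}\one,
\end{equation}
where $\one$ is the constant function $1$.

\smallskip
(2) The spectrum of $iD$ lies in $\Sigma=\{0,i,i/2,i/3,\ldots\}$. For $z$ in the connected open set $\mathbb{C}\setminus\Sigma$,
\begin{equation*}
A-z=(iD-z)\big(I+(iD-z)^{-1}K\big).
\end{equation*}
The last factor is the identity plus an analytic compact-valued function, and it is invertible for large $|z|$. By the analytic Fredholm theorem \cite[Thm.~VI.14]{RS}, it is invertible outside a discrete subset of $\mathbb{C}\setminus\Sigma$. Thus $\sigma(A)$ is countable.

\smallskip
(3) Let $\lambda$ be real and let $\E=\ker(A-i\lambda)$. If $f$ belongs to $\ker(A-i\lambda)$ or to $\ker(A^*+i\lambda)$, then $|\inner{f,\one}|^2=\operatorname{Re}\inner{Af,f}=0$ by \eqref{eq:real}, and so $A^*f=-Af$. Therefore
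\begin{equation*}
\E=\ker(A^*+i\lambda)\qquad\text{and}\qquad \E\perp\one.
\end{equation*}
As $T$ commutes with $A$ and $T^*$ commutes with $A^*$, the subspace $\E$ reduces $T$. Now $(T^*f)(s,n)=s_-f(-s,n)$, so $TT^*-T^*T$ is multiplication by $s_+^2-s_-^2=s|s|$. Since $s\mapsto s|s|$ is a homeomorphism of $\R$, it follows that $\E$ is invariant under multiplication by every bounded Borel function $g$ of the first variable. Because $\E\perp\one$, each $f$ in $\E$ satisfies
\begin{equation}\label{eq:orth}
\int g(t)f(t,m)\,d\mu(t,m)=0
\end{equation}
for all such $g$. The choice $g=k(s,\cdot)$ gives $Kf=0$. Hence $Df=\lambda f$, so $f$ vanishes off a single line $\R\times\{n\}$. We may therefore choose $g$ so that $gf=|f|$, and then \eqref{eq:orth} gives $f=0$.
\end{proof}

\begin{Example}
Let $a>0$ and let $\mu$ consist of unit masses at $-a$, $0$, and $a$ on the first line. With the points in this order,
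\begin{equation*}
T=\begin{bmatrix}0&0&0\\0&0&0\\a&0&0\end{bmatrix},\qquad
K=\begin{bmatrix}1&0&0\\2&1&0\\2&2&1\end{bmatrix}.
\end{equation*}
The Cayley transform of $K$ is the lower triangular nilpotent Jordan block $J$, and $T=aJ^2\cong A^{z^3}_{az^2}$. The term $iD$ is superfluous here. In general it is needed, since $K$ alone does not distinguish between the lines and may have a kernel.
\end{Example}

The proof in \cite{GLT} invokes Treil's theorem for positive operators with infinite-dimensional kernel. That case now follows from Theorem~\ref{th:main}. Recall that the Hankel operator with symbol $\psi$ in $L^\infty$ is defined on $H^2$ by $H_\psi f=P_-(\psi f)$, where $P_-$ is the orthogonal projection of $L^2$ onto $L^2\ominus H^2$.

\begin{Corollary}[Treil]\label{co:Treil}
If $B\geq0$ in $B(\h)$ has infinite-dimensional kernel, then $B\cong|H_\psi|$ for some $\psi$ in $L^\infty$.
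\end{Corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to $T(x,y)=(0,Bx)$ on $\h\oplus\h$. We obtain $u$ and $\phi$ with $|A^u_\phi|\cong|T|=B\oplus0\cong B$. The operator $H_{\overline{u}\phi}$ vanishes on $uH^2$, and it equals $\overline{u}A^u_\phi$ on $\K_u$ because $P_uh=uP_-(\overline{u}h)$ for $h$ in $H^2$. Hence $|H_{\overline{u}\phi}|=|A^u_\phi|\oplus0\cong B$.
\end{proof}

\section{Open questions}

The construction leaves two matters unsettled. It produces an inner function $u$ for which $A^u_z$ has countable spectrum, but we have not excluded a singular factor.

\begin{Question}
Can the inner function in Theorem~\ref{th:main} always be chosen to be a Blaschke product?
\end{Question}

Treil's theorem also covers positive operators which are injective but not invertible. These play no role in Theorem~\ref{th:main}, and Corollary~\ref{co:Treil} does not reach them.

\begin{Question}
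Does a variant of the construction, perhaps with $A$ unbounded, give an equally short proof of the injective case of Treil's theorem?
\end{Question}

\end{document}
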